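\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem{conj}{Conjecture}

\newcommand{\qm}{\mathord{?}}

\begin{document}

\begin{center}
\textsc{\Large A short proof of the Gayfulin--Shulga bounds\\[2pt]
for fixed points of the Minkowski function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gayfulin and Shulga bounded the partial quotients of the smallest and the greatest solution of $\qm(x)=x$ in $(0,\frac12)$, and deduced that these numbers have irrationality exponent $2$. We give a short proof of their bounds, in a somewhat sharper form. It rests on the observation that one of two consecutive convergents must lie between the images of these two convergents. Neither the folding lemma nor a table of partial quotients is needed. The Appendix contains a short proof of their sufficient condition for $\qm(x)$ to have exactly five fixed points.
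\end{abstract}

\section{Introduction}

Write a number $x\in(0,1)$ as a continued fraction
$$
x=[a_1,a_2,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
$$
with positive integers $a_j$, and put
$$
r_n=\frac{p_n}{q_n}=[a_1,\ldots,a_n],\qquad S_n=a_1+\ldots+a_n,\qquad p_0=0,\quad q_0=1.
$$
Following Denjoy \cite{Den} and Salem \cite{Salem}, we define the question mark function of Minkowski \cite{Mink} by $\qm(0)=0$, $\qm(1)=1$ and
\begin{equation}\label{series}
\qm(x)=\sum_{k\ge1}(-1)^{k+1}2^{1-S_k},
\end{equation}
where the sum terminates if $x$ is rational. This function is an increasing homeomorphism of $[0,1]$, and it satisfies $\qm(1-x)=1-\qm(x)$.

Besides $0$, $\frac12$ and $1$, it fixes a number $0.42037\ldots$ (see \cite[Section 6.9]{Finch}) and the reflection of that number about $\frac12$. The following folklore statement, discussed in \cite{GS,Sh}, appears to be open.

\begin{conj}\label{five}
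The equation $\qm(x)=x$ has a single solution in $(0,\frac12)$, and hence five solutions in $[0,1]$.
\end{conj}

We call the smallest and the greatest fixed point in $(0,\frac12)$ \emph{extreme}. Let $\varphi=\frac{1+\sqrt5}{2}$ and $\kappa_1=2\log_2\varphi-1=0.388\ldots$. Gayfulin and Shulga \cite[Theorems 1--3]{GS} proved that an extreme fixed point $x$ has $a_1=2$, that
\begin{equation}\label{GS12}
a_{n+1}\le S_n\qquad\text{and}\qquad a_{n+1}<\kappa_1S_n+2\log_2S_n\qquad\text{for all } n\ge1,
\end{equation}
and that for large $q$
\begin{equation}\label{GS3}
\Bigl|x-\frac pq\Bigr|>\frac{1}{\bigl(2\kappa_1\log_2q+O(\log\log q)\bigr)q^2}.
\end{equation}
Theirs is the only proof we know of. For the first inequality in \eqref{GS12} they find the continued fraction of $\qm(r_{n+1})$ by the folding lemma and compare it with that of $x$, in four parity cases with subcases. For the second they treat even and odd $n$ separately, and settle $n<36$ from a table of the partial quotients of $x$.

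We replace the comparison of continued fractions by the fact that distinct fractions with denominators $q$ and $Q$ differ by at least $1/(qQ)$. In a few lines this gives $2^{a_{n+1}}<q_{n+1}$, which already shows that the irrationality exponent is $2$. It also gives $a_{n+1}+2\le S_n$ for all $n\ge2$, and substituting this bound into a single estimate of distances makes the table unnecessary.

Several ingredients are taken from \cite{GS}: the rough location and the irrationality of the fixed points, the fact that an extreme fixed point repels on one side, and the idea of comparing distances on that side and then bounding $q_n$ by a power of $\varphi$. We prove all of these below. Apart from the properties of $\qm(x)$ listed above, we assume only textbook facts on continued fractions.

\section{Main results}

In Theorems \ref{th1}--\ref{th3}, $x=[a_1,a_2,\ldots]$ is an extreme fixed point.

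\begin{theor}\label{th1}
We have $a_1=2$ and $a_2\le2$, and for every $n\ge2$
$$
2^{a_{n+1}}<q_{n+1}\qquad\text{and}\qquad a_{n+1}\le S_n-2.
$$
In particular, $a_{n+1}\le S_n$ for every $n\ge1$.
\end{theor}

This is proved in Section \ref{sec1}. In Section \ref{sec2} we obtain the second inequality of \eqref{GS12}.

\begin{theor}\label{th2}
For every $n\ge1$ we have $a_{n+1}<\kappa_1S_n+2\log_2S_n$.
\end{theor}

The same estimate leads, in Section \ref{sec3}, to an irrationality measure valid for all denominators.

\begin{theor}\label{th3}
Put $\gamma=\frac{2\kappa_1}{1+\kappa_1}=0.559\ldots$ and $\ell(q)=\gamma\log_2q+5$. For all integers $p$ and $q\ge1$,
$$
\Bigl|x-\frac pq\Bigr|>\frac{1}{\bigl(\ell(q)+2\log_2\ell(q)\bigr)q^2}.
$$
\end{theor}

Since $\gamma<2\kappa_1=0.776\ldots$, this is stronger than \eqref{GS3}. The remaining theorem of \cite{GS} is the following criterion, which we reprove in the Appendix.

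\begin{theor}\label{th4}
If $\bigl|\qm(\frac pq)-\frac pq\bigr|>\frac1{2q^2}$ for all but finitely many reduced fractions $\frac pq\in(0,1)$, then Conjecture \ref{five} is true.
\end{theor}

\section{Preliminaries}

We use the following facts about an irrational number $x$ (see \cite{Kh}). Consecutive convergents lie on opposite sides of $x$, and
$$
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad |r_{n+1}-r_n|=\frac1{q_nq_{n+1}},\qquad |x-r_n|>\frac1{(a_{n+1}+2)q_n^2}.
$$
By Legendre's theorem, a reduced fraction with $|x-\frac pq|<\frac1{2q^2}$ is a convergent of $x$.

Formula \eqref{series} shows that, for $n\ge1$, the number $\qm(r_n)$ has denominator exactly $2^{S_n-1}$, that
\begin{equation}\label{step}
|\qm(r_{n+1})-\qm(r_n)|=2^{1-S_{n+1}},
\end{equation}
and that
\begin{equation}\label{self}
\qm([a_1,\ldots,a_{n-1},a_n+t])=\qm(r_n)+(-1)^n2^{-S_n}\,\qm(t)\qquad(0\le t\le1).
\end{equation}

The first lemma is a form of the well-known Fibonacci bound for denominators (compare \cite[Lemma 5.1]{GS}).

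\begin{lem}\label{fib}
If $a_1=2$, then $q_n\le2\varphi^{S_n-2}$ for $n\ge1$. In particular, $q_n<2^{S_n-1}$ for $n\ge2$.
\end{lem}

\begin{proof}
We prove the bound by induction, together with $q_{n-1}\le2\varphi^{S_n-3}$. Both hold for $n=1$. For every integer $a\ge1$ we have $a\varphi+1\le\varphi^{a+1}$, since there is equality at $a=1$ and $\varphi^{a+2}-\varphi^{a+1}=\varphi^a\ge\varphi$. So the two bounds for $n$ give $q_{n+1}\le(a_{n+1}\varphi+1)\cdot2\varphi^{S_n-3}\le2\varphi^{S_{n+1}-2}$ and $q_n\le2\varphi^{S_{n+1}-3}$.
\end{proof}

The next lemma and its proof follow \cite[Lemma 3.4 and Corollary 3.1]{GS}.

\begin{lem}\label{loc}
We have $\qm(y)<y$ on $(0,\frac13]$ and $\qm(y)>y$ on $[\frac49,\frac12)$. The fixed points in $(0,\frac12)$ form a nonempty compact set. Each of them is irrational and has $a_1=2$, $a_2\le2$.
\end{lem}

\begin{proof}
The two inequalities follow by monotonicity from
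$$
\qm\Bigl(\frac1k\Bigr)=\frac1{2^{k-1}}\le\frac1{k+1}\quad(k\ge3),\qquad
\qm([2,k])=\frac12-\frac1{2^{k+1}}\ge\frac12-\frac1{4k+6}=[2,k+1]\quad(k\ge4).
$$
By continuity, the fixed points in $(0,\frac12)$ form a nonempty compact subset of $(\frac13,\frac49)$. Let $x$ be one of them. If $x\ge\frac37$, then $x=\qm(\qm(x))\ge\qm(\frac7{16})=\frac{29}{64}>\frac49$, which is false. Thus $\frac13<x<\frac37$, so $a_1=2$ and $a_2\le2$. If $x$ were rational, we would have $x=r_n$ with $n\ge2$, whereas $\qm(r_n)$ has denominator $2^{S_n-1}>q_n$.
\end{proof}

Given a fixed point $x$, we say that $y$ is \emph{repelled} if $y$ lies strictly between $x$ and $\qm(y)$. Extremality enters the proofs only through the following statement.

\begin{lem}\label{rep}
Let $x$ be an extreme fixed point. Of any two points of $(0,\frac12)$ on opposite sides of $x$, at least one is repelled.
\end{lem}

\begin{proof}
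If $x$ is the smallest fixed point, then $\qm(y)-y$ has no zero on $(0,x)$. By Lemma \ref{loc} it is negative there, so $\qm(y)<y<x$. If $x$ is the greatest one, then likewise $x<y<\qm(y)$ on $(x,\frac12)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec1}

The claims about $a_1$ and $a_2$ are in Lemma \ref{loc}. Let $n\ge2$, so that $r_n,r_{n+1}\in(0,\frac12)$. Put $a=a_{n+1}$ and $Q=2^{S_n-1}$, and recall that $q_n<Q$.

Let $J$ be the open interval with endpoints $\qm(r_n)$ and $\qm(r_{n+1})$. It contains $\qm(x)=x$, and by \eqref{step} its length is $1/(2^aQ)$. \emph{Every fraction $\frac pq\in J$ has $q>2^a$}, because $\qm(r_n)$ has denominator $Q$ and so
$$
\frac1{qQ}\le\Bigl|\frac pq-\qm(r_n)\Bigr|<\frac1{2^aQ}.
$$
By Lemma \ref{rep}, one of $r_n$, $r_{n+1}$ is repelled, and therefore belongs to $J$. Hence $2^a<q_{n+1}$.

It remains to show that $2^a<Q$, which is the same as $a\le S_n-2$. If $r_n\in J$, then $2^a<q_n<Q$. If $r_n\notin J$, then $\qm(r_n)$, which differs from $r_n$ and is on the same side of $x$, lies between $r_n$ and $x$. Consequently
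$$
\frac1{q_nQ}\le|\qm(r_n)-r_n|<|x-r_n|<\frac1{q_nq_{n+1}},
$$
and $2^a<q_{n+1}<Q$. \qed

\medskip\noindent
\textbf{Remark 1.} From $2^{a_{n+1}}<q_{n+1}<(a_{n+1}+1)q_n$ we get $a_{n+1}=O(\log q_n)$. So at this point we already know that $x$ has irrationality exponent $2$. The next two sections refine the constants.

\section{Proof of Theorem \ref{th2}}\label{sec2}

We first note that
\begin{equation}\label{slope}
|\qm(t)-j|\le\tfrac32|t-j|\qquad\text{for } t\in(0,1),\ j\in\{0,1\}.
\end{equation}
By symmetry it is enough to take $j=0$. On $[\frac1{k+1},\frac1k]$ with $k\ge2$ we have $\qm(t)/t\le(k+1)2^{1-k}\le\frac32$. On $[\frac12,\frac23]$ and $[\frac23,1]$ the same bound follows from $\qm(\frac23)=\frac34$ and $\qm(1)=1$.

For $n=1$ the theorem holds because $a_2\le2=2\log_2S_1$. Let $n\ge2$ and $a=a_{n+1}$, and consider the monotone function
$$
g(t)=[a_1,\ldots,a_n,a+t]=\frac{p_{n+1}+tp_n}{q_{n+1}+tq_n}\qquad(0\le t\le1).
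$$
Its values lie in $(0,\frac12)$, and $x=g(t)$ for some $t\in(0,1)$. By Lemma \ref{rep} there is $j\in\{0,1\}$ such that $g(j)$ is repelled. Using \eqref{self} and \eqref{slope}, we get
$$
\frac{|t-j|}{(q_{n+1}+tq_n)(q_{n+1}+jq_n)}=|x-g(j)|<|\qm(x)-\qm(g(j))|=\frac{|\qm(t)-j|}{2^{S_n+a}}\le\frac32\cdot\frac{|t-j|}{2^{S_n+a}}.
$$
Since $q_{n+1}+q_n<(a+2)q_n$, it follows that
\begin{equation}\label{key}
2^{S_n+a}<\tfrac32(a+2)^2q_n^2.
\end{equation}
Now $a+2\le S_n$ by Theorem \ref{th1}, and $\frac32q_n^2\le6\varphi^{2S_n-4}<\varphi^{2S_n}$ by Lemma \ref{fib} and $\varphi^4>6$. So $2^{S_n+a}<S_n^2\varphi^{2S_n}$, and taking logarithms proves the theorem. \qed

\section{Proof of Theorem \ref{th3}}\label{sec3}

Put $I(q)=\ell(q)+2\log_2\ell(q)$. This function is increasing and exceeds $5$. We may therefore assume that $\frac pq$ is reduced and, by Legendre's theorem, that it is a convergent $r_n$. It then suffices to show that $b=a_{n+1}+2$ is less than $I(q_n)$. For $n=0,1$ this is clear, as $b\le4$.

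Let $n\ge2$ and $\ell=\ell(q_n)$. Lemma \ref{fib} gives $q_n<\varphi^{S_n}$, that is, $2^{S_n}>q_n^{2-\gamma}$. Hence \eqref{key} yields
\begin{equation}\label{last}
2^b<6b^2q_n^{\gamma}<\tfrac15\,b^2\,2^{\ell}.
\end{equation}
The maximum of $u^22^{-u/2}$ over $u>0$ is $\bigl(\frac{4}{e\ln2}\bigr)^2<5$. So \eqref{last} implies $2^{b/2}<2^\ell$, or $b<2\ell$. Inserting this in the right-hand side of \eqref{last}, we find $2^b<\ell^22^\ell$, that is, $b<I(q_n)$. \qed

\section*{Appendix}

As in \cite{GS}, we study the convergents of a fixed point that attracts from one side. The argument there uses Vahlen's theorem on consecutive convergents, together with a theorem of Dushistova and Moshchevitin \cite{DM} on points where the derivative of $\qm(x)$ is infinite. We adapt the usual proof of Vahlen's theorem instead, and need no information on the derivative.

\begin{proof}[Proof of Theorem \ref{th4}]
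Suppose that $(0,\frac12)$ contains two fixed points. By Lemma \ref{loc}, a rational number between them is not fixed. It therefore lies in an interval $(u,v)$ without fixed points whose endpoints $u,v\in(0,\frac12)$ are fixed. Take $z=u$ if $\qm(y)<y$ on this interval, and $z=v$ otherwise. Then $z$ is irrational, and $\qm(y)$ lies between $z$ and $y$ for all $y\in(u,v)$.

Let $r_n$, $q_n$ and $S_n$ now refer to $z$, and put $d_n=|z-r_n|$, $e_n=|z-\qm(r_n)|$. We have $e_n+e_{n+1}=2^{1-S_{n+1}}$ by \eqref{step} and $e_{n+1}<2^{-S_{n+1}}$ by \eqref{self}, so $e_{n+1}<e_n$. For each of the infinitely many $n$ with $r_n\in(u,v)$ we obtain
\begin{align*}
|\qm(r_n)-r_n|+|\qm(r_{n+1})-r_{n+1}|&\le(d_n-e_n)+(d_{n+1}+e_{n+1})\\
&<d_n+d_{n+1}=\frac1{q_nq_{n+1}}\le\frac1{2q_n^2}+\frac1{2q_{n+1}^2}.
\end{align*}
Thus the assumed inequality fails at $r_n$ or at $r_{n+1}$ for infinitely many $n$, a contradiction.
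\end{proof}

\begin{thebibliography}{9}

\bibitem{Den} A. Denjoy, \emph{Sur une fonction r\'eelle de Minkowski}, J. Math. Pures Appl. (9) \textbf{17} (1938), 105--151.

\bibitem{DM} A. A. Dushistova and N. G. Moshchevitin, \emph{On the derivative of the Minkowski question mark function $\qm(x)$}, arXiv:0706.2219.

\bibitem{Finch} S. R. Finch, \emph{Mathematical Constants}, Cambridge University Press, 2003.

\bibitem{GS} D. Gayfulin and N. Shulga, \emph{Diophantine properties of fixed points of Minkowski question mark function}, Acta Arith. \textbf{195} (2020), 367--382. Statement numbers refer to arXiv:1811.10139.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, Dover, 1997.

\bibitem{Mink} H. Minkowski, \emph{Zur Geometrie der Zahlen}, Verhandlungen des III. Internationalen Mathematiker-Kongresses (Heidelberg, 1904), 164--173.

\bibitem{Salem} R. Salem, \emph{On some singular monotonic functions which are strictly increasing}, Trans. Amer. Math. Soc. \textbf{53} (1943), 427--439.

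\bibitem{Sh} N. Shulga, \emph{Derivative of the iterations of Minkowski question mark function in special points}, arXiv:2104.08897.

\end{thebibliography}

\end{document}
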